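\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\dO{\partial\Omega}
\def\e{\epsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Exc}{Exc}

\title{Boundary Data of General Least Gradient Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study for which $f\in L^1(\dO)$ the problem
\[
\inf\Big\{\int_\Omega\phi(x,Du):\ u\in BV(\Omega),\ u\geq\psi,\ u|_{\dO}=f\Big\}
\]
has a solution. We give a local condition of Wiener type on $f$ which is necessary and
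sufficient for solvability for all smooth elliptic integrands $\phi$ that make $\dO$
strictly mean convex. For a single integrand the criterion is sharp up to a constant factor.
It follows that all $BV$ data are attained in every dimension. Moreover, all data in
$W^{s,p}(\dO)$ are attained if and only if $sp\geq1$ when $n\geq3$, and if and only if
$sp\geq2/3$ when $n=2$. For $sp\geq1$ we also prove a comparison principle. In particular,
the classical least gradient problem has a unique solution, continuous in $\Omega$, for
every $f\in H^{1/2}(\dO)$.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\bR^n$, $n\geq2$, is a bounded connected open set with smooth
boundary, $m=n-1$, and $d$ is the distance to $\dO$. We call an integrand
$\phi\in C^\infty(\bar\Omega\times(\bR^n\setminus\{0\}))$ \emph{admissible} if it has the
following properties:
\begin{itemize}
\item[(A1)] $\phi(x,\cdot)$ is a norm for each $x\in\bar\Omega$.
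\item[(A2)] $\phi_{\xi_i\xi_j}(x,\xi)p^ip^j>0$ whenever $p$ and $\xi$ are orthogonal unit
vectors.
\item[(A3)] $H:=-\Div\big(\phi_\xi(x,\nabla d)\big)$ is positive on $\dO$.
\end{itemize}
For $\phi=|\xi|$, the function $H$ is the mean curvature of $\dO$. An \emph{obstacle} for
$f\in L^1(\dO)$ is a function $\psi\in C(\bar\Omega)$ with $\psi\leq f$ a.e.\ on $\dO$. We
also allow $\psi\equiv-\infty$, which is the case without obstacle. The least gradient
problem is
\begin{equation}\label{P}
\inf\Big\{\int_\Omega\phi(x,Du):\ u\in BV(\Omega),\ u\geq\psi,\ u|_{\dO}=f\Big\}.
\end{equation}
Its relaxation is
\begin{equation}\label{R}
\min_{u\in BV(\Omega),\ u\geq\psi}I_f(u),\qquad
I_f(u):=\int_\Omega\phi(x,Du)+\int_{\dO}\varphi\,|u-f|,
\end{equation}
where $\varphi=\phi(x,\nu_\Omega)$ and $\nu_\Omega$ is the outer unit normal. The functional
$I_f$ is lower semicontinuous in $L^1(\Omega)$, so \eqref{R} always has a minimizer. A
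minimizer with trace $f$ solves \eqref{P}. Without obstacle the two infima always agree, so
every solution of \eqref{P} minimizes \eqref{R}; see \cite{MRS,Mor,FM}.

The basic question is which data are attained. Continuous data are attained by the theorem of
Sternberg, Williams and Ziemer \cite{SWZ}. This was extended to general integrands by Jerrard,
Moradifam and Nachman \cite{JMN}, and to general integrands with obstacles by Fotouhi and
Moradifam \cite{FM}. G\'orny proved existence for $BV$ data in the plane \cite{G1} and for
data that are continuous almost everywhere \cite{G2}; see also \cite{Kline}. In the other
direction, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle whose
characteristic function is not attained. Describing the attained data has remained an open
problem; we refer to \cite{GM} for an account of the subject. The positive results above all
concern data with many points of continuity. They do not cover $H^{1/2}(\dO)$, the natural
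class of boundary voltages in conductivity imaging, nor $BV(\dO)$ when $n\geq3$.

Our answer uses the following quantity. We write $\Delta_r(x)$ for geodesic balls in $\dO$,
and $|\cdot|$ for surface measure on $\dO$ as well as for Lebesgue measure.

\begin{definition}\label{thin}
For a measurable set $B\subset\dO$, a point $x\in\dO$ and $\delta>0$, let
\[
\tau_\delta(B,x,r):=r^{-m}\inf_v\Big(|B\cap\{v>0\}|\int_{\dO}|\nabla v|^2\Big)^{1/2},
\]
where $v:\dO\to[0,1]$ is Lipschitz, has compact support in $\Delta_r(x)$, and satisfies
$|\{v=1\}|\geq\delta r^m$. Put $\tau_\delta(B,x):=\liminf_{r\to0}\tau_\delta(B,x,r)$. We say
that $B$ is \emph{thin} at $x$ if $\tau_\delta(B,x)=0$ for some $\delta>0$.

A function $f$ satisfies condition \emph{(W)} if, for $g=f$ and $g=-f$ and for every
$t\in\bR$, the set $\{g<t\}$ is thin at a.e.\ point of $\{g>t\}$.
\end{definition}

\begin{theorem}[Characterization]\label{char}
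For $f\in L^1(\dO)$ the following are equivalent.
\begin{itemize}
\item[(a)] $f$ satisfies \emph{(W)}.
\item[(b)] For every admissible $\phi$ and every obstacle, all minimizers of \eqref{R} have
trace $f$.
\item[(c)] For every admissible $\phi$, problem \eqref{P} without obstacle has a solution.
\end{itemize}
In (c) it suffices to consider the admissible multiples $a(x)\phi_0$ of any one integrand
$\phi_0$ satisfying A1--A2, for instance the integrands $a(x)|\xi|$.

When $n=2$, condition \emph{(W)} holds if and only if, for $g=\pm f$ and every $t$,
\begin{equation}\label{cubic}
\liminf_{r\to0}\ r^{-3}\,|\{g<t\}\cap\Delta_r(x)|=0\qquad\text{for a.e. }x\in\{g>t\}.
\end{equation}
\end{theorem}

For a single integrand, the set of attained data is known to depend on the norm \cite{G3} and
not to be determined locally \cite{Kline}. We do not describe that set exactly, but we locate
the threshold up to a constant factor. The number $\tau_\delta$ has the dimension of a
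curvature, and it competes with $H$.

\begin{theorem}[Fixed integrand]\label{fixed}
Let $\phi$ be admissible. There are $\delta,C>0$, depending only on $\phi$ and $\Omega$, with
the following properties.
\begin{itemize}
\item[(i)] Suppose that $\tau_\delta(\{g<t\},x)<H(x)/C$ for $g=\pm f$, every $t$, and a.e.\
$x\in\{g>t\}$. Then for every obstacle, all minimizers of \eqref{R} have trace $f$.
\item[(ii)] Suppose that, for some $t$, we have $\tau_\delta(\{f<t\},x)>CH(x)$ on a subset of
$\{f>t\}$ of positive measure. Then there are arbitrarily small balls $\Delta\subset\dO$ such
that \eqref{P} without obstacle has no solution for any datum which equals $f$ on $\Delta$ and
is at most $t$ elsewhere.
\end{itemize}
\end{theorem}

The criterion settles the existence question in the Sobolev scale. Put
\[
\sigma_2=\tfrac23,\qquad\sigma_n=1\quad\text{for }n\geq3.
\]
Below we always take $0<s<1\leq p<\infty$.

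\begin{theorem}[Sharp exponents]\label{sharp}
Let $\phi$ be admissible.
\begin{itemize}
\item[(i)] If $f\in BV(\dO)$, or $f\in W^{s,p}(\dO)$ with $sp\geq\sigma_n$, then $f$ satisfies
\emph{(W)}. Hence \eqref{P} has a solution for every obstacle.
\item[(ii)] There is a compact set $A\subset\dO$ such that $\chi_A\in W^{s,p}(\dO)$ whenever
$sp<\sigma_n$, and \eqref{P} without obstacle has no solution for $f=\chi_A$.
\end{itemize}
\end{theorem}

Thus the traces of all functions in $W^{1,p}(\Omega)$ are attained precisely when $p\geq2$ if
$n\geq3$, and precisely when $p\geq5/3$ if $n=2$.

The comparison principles of \cite{SWZ,JMN,FM} require continuous data. Our method shows that
it is enough to exclude jumps. We say that $f$ is \emph{jump free} if it is continuous, or
belongs to $BV(\dO)$ and $Df$ has no jump part, or belongs to $W^{s,p}(\dO)$ with $sp\geq1$.

\begin{theorem}[Comparison principle]\label{comparison}
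Let $\phi$ be admissible. Assume either that $\phi$ is independent of $x$, or that $\dO$ is
connected and there is no obstacle. Let $u_1,u_2$ solve \eqref{P} for jump free data
$f_1\leq f_2$ and the same obstacle. Then $u_1\leq u_2$ a.e. In particular, \eqref{P} has
exactly one solution for every jump free datum.
\end{theorem}

\begin{theorem}[Continuity]\label{continuity}
In the setting of Theorem \ref{comparison}, suppose that there is no obstacle, and that either
$n\leq3$ or $\phi(x,\cdot)^2$ is a quadratic form for each $x$. Then the solution with jump
free datum is continuous in $\Omega$.
\end{theorem}

The condition $sp\geq1$ is sharp here even in the plane. On the unit circle, the
characteristic function of $\{x_1x_2>0\}$ lies in $W^{s,p}$ for all $sp<1$. Its solutions
are discontinuous and can take any constant value in $[0,1]$ on the inscribed square.

The proofs rest on a balance of energies. A layer of thickness $hv$ along $\dO$ gains about
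$h\int Hv$ from the curvature. It pays about $h^2\int|\nabla v|^2$ for bending, and
$|B\cap\{v>0\}|$ for covering the part $B$ of the boundary which has the wrong datum.
Optimizing in $h$ leads to Definition \ref{thin}. This balance is reminiscent of the
functional of Alt and Caffarelli \cite{AC} and of the perforated domains of Cioranescu and
Murat \cite{CM}. In the converse direction we use the sliding paraboloids of Savin
\cite{Savin}. In the last section, the reduction to common regular pieces of two level sets
follows \cite{JMN}. The new ingredient there is a flux estimate, which replaces continuity at
the boundary.

\section{Structure of minimizers near the boundary}

Let $E\subset\Omega$ have finite perimeter. We denote its reduced boundary in $\Omega$ by
$\partial^*E$, its outer normal by $\nu$, and the subset of $\dO$ where the trace of $\chi_E$
equals $1$ by $TE$. By $\bar E$ and $\partial E$ we mean the supports of $\chi_E$ and of
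$D\chi_E$, the latter taken in $\Omega$. For $A\subset\dO$ put
\[
J_A(E):=I_{\chi_A}(\chi_E)=\int_{\partial^*E}\phi(x,\nu)+\int_{TE\triangle A}\varphi .
\]
By A1, $J_A(E)=J_{\dO\setminus A}(\Omega\setminus E)$. The inequality between measures
\begin{equation}\label{submeas}
\phi(x,D\chi_{E\cap F})+\phi(x,D\chi_{E\cup F})\leq\phi(x,D\chi_E)+\phi(x,D\chi_F),
\end{equation}
see \cite[Lemma 2.2]{JMN}, implies that
\begin{equation}\label{sub}
J_{A_1}(E\cap F)+J_{A_2}(E\cup F)\leq J_{A_1}(E)+J_{A_2}(F)\qquad\text{if }A_1\subset A_2.
\end{equation}
The next lemma is essentially \cite[Theorem 3.1]{FM}.

\begin{lemma}\label{levels}
If $u$ minimizes \eqref{R} and $t\in\bR$, then $\{u>t\}$ minimizes $J_{\{f>t\}}$ among the
sets containing $\{\psi>t\}$.
\end{lemma}

\begin{proof}
Let $\theta(z)=\min((z-t)^+,\e)$. The functions $\theta$ and $z-\theta(z)$ are nondecreasing,
so the coarea formula gives
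$I_f(u)=I_{\theta(f)}(\theta(u))+I_{f-\theta(f)}(u-\theta(u))$. If $F\supset\{\psi>t\}$, then
$u-\theta(u)+\e\chi_F\geq\psi$. Minimality and subadditivity therefore yield
$I_{\theta(f)}(\theta(u))\leq I_{\theta(f)}(\e\chi_F)$. Divide by $\e$, let $\e\to0$, and use
lower semicontinuity.
\end{proof}

We shall use three standard facts about sets $E$ which minimize $\phi$-perimeter, without
constraint, in an open set $U\subset\Omega$; see \cite{SSA} and \cite{JMN}.
\begin{itemize}
\item[(R1)] If $z\in\bar E$ and $B_r(z)\Subset U$, then $|E\cap B_r(z)|\geq cr^n$ and
$\cH^m(\partial^*E\cap B_r(z))\leq Cr^m$. The constants depend only on $n$ and on upper and
lower bounds for $\phi$.
\item[(R2)] In $U$, the set $\partial E$ is a smooth $\phi$-stationary hypersurface outside a
closed singular set. The singular set is $\cH^{n-2}$-null, and it is empty if $n\leq3$.
\item[(R3)] If two such sets are nested and their boundaries meet at a point which is regular
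for both, then the sets coincide near that point. This is Hopf's maximum principle.
\end{itemize}

In a collar of $\dO$ we use coordinates $(y,d)$, where $y$ is the nearest point of $\dO$, and
we put $X=\phi_\xi(x,\nabla d)$. Extend $X$ to $\bar\Omega$ by multiplying with a cutoff
function with values in $[0,1]$, and let $H=-\Div X$ everywhere. Define the excess
\[
\Exc(E;U):=\int_{\partial^*E\cap U}\big(\phi(x,\nu)-X\cdot\nu\big).
\]
The integrand is nonnegative. By A2, the functions $\phi-c|\xi|$ and $C|\xi|-\phi$ are convex
in $\xi$. Hence, in the collar,
\begin{equation}\label{tilt}
c\,(1-\nu\cdot\nabla d)\leq\phi(x,\nu)-X\cdot\nu\leq C\,(1-\nu\cdot\nabla d).
\end{equation}
Since $X\cdot\nu_\Omega=-\varphi$, the divergence theorem gives the identity
\begin{equation}\label{identity}
J_A(E)=J_A(\varnothing)+\Exc(E;\Omega)-\int_EH+2\int_{TE\setminus A}\varphi .
\end{equation}

We also use the slicing theory of $BV$ functions \cite{AFP}. For a.e.\ $y\in\dO$, the normal
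segment issuing from $y$ meets $E$ in finitely many intervals, up to a null set. One of them
starts at $d=0$ exactly when $y\in TE$. We call the other initial points \emph{entries}, and
the final points \emph{exits}. At an entry $\nu\cdot\nabla d<0$. So \eqref{tilt} and the area
formula give, for Borel sets $U$ in the collar,
\begin{equation}\label{entries}
\int_{\dO}\#\{\text{entries in }U\text{ over }y\}\,dy\leq C\Exc(E;U).
\end{equation}

\begin{lemma}\label{layer}
Let $v:\dO\to[0,1]$ be Lipschitz, let $h>0$ be smaller than the width of the collar, and put
$G=\{0<d<hv(y)\}$. If $J_A(E)\leq J_A(E\cup G)$, then
\[
\Exc(E;G)+\int_{G\setminus E}H\leq Ch^2\int_{\dO}|\nabla v|^2+C\,|\{v>0\}\setminus A| .
\]
\end{lemma}

\begin{proof}
By \eqref{sub} we have $J_A(E\cap G)\leq J_A(G)$. Apply \eqref{identity} to both sides. As $G$
is open, $\Exc(E\cap G;\Omega)\geq\Exc(E;G)$. Moreover $TG=\{v>0\}$ up to a null set, and
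\eqref{tilt} gives
\[
\Exc(G;\Omega)\leq C\int_{\dO}\big(\sqrt{1+Ch^2|\nabla v|^2}-1\big)
\leq Ch^2\int_{\dO}|\nabla v|^2.\qedhere
\]
\end{proof}

\section{Existence}

\begin{proposition}\label{attach}
Let $\phi$ be admissible. There is $c_0>0$ with the following property. Let $x\in\dO$, and
suppose that $J_A(E)\leq J_A(E\cup G)$ for all $G$ contained in some neighborhood of $x$. If
$\tau_\delta(\dO\setminus A,x)<c_0\delta H(x)$ for some $\delta>0$, then $TE$ has positive
upper density at $x$.
\end{proposition}

\begin{proof}
Let $\kappa=c_0\delta H(x)$. For arbitrarily small $r$ there is $v$ as in Definition
\ref{thin} with
\[
|\{v>0\}\setminus A|\int|\nabla v|^2\leq\kappa^2r^{2m}.
\]
Choose $h=\kappa r^m/\int|\nabla v|^2$. By Poincar\'e's inequality,
$h\leq C\kappa r^2/\delta$. Lemma \ref{layer} gives
\[
\Exc(E;G)+\tfrac12H(x)\,|G\setminus E|\leq C\kappa hr^m .
\]
For a.e.\ $y\in\{v=1\}\setminus TE$, the normal segment of length $h$ over $y$ either contains
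an entry or lies in $G\setminus E$. By \eqref{entries},
\[
|\{v=1\}\setminus TE|\leq C\kappa hr^m+C\kappa r^m/H(x)\leq\tfrac12\delta r^m,
\]
provided $c_0$ and $r$ are small. Hence $|TE\cap\Delta_r(x)|\geq\delta r^m/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}(i) and of (a)$\Rightarrow$(b) in Theorem
\ref{char}]
Let $u$ minimize \eqref{R}. Take $t$ such that the sets $\{f=t\}$ and $\{u|_{\dO}=t\}$ are
null, and put $E=\{u>t\}$. Then $TE=\{u|_{\dO}>t\}$ up to a null set.

By Lemma \ref{levels} and Proposition \ref{attach}, the set $TE$ has positive upper density at
a.e.\ point of $\{f>t\}$. So it contains almost all of $\{f>t\}$.

For a.e.\ $x\in\{f<t\}$ we have $\psi<t$ near $x$, so subsets of $E$ near $x$ may be removed
without violating the constraint. Applying Proposition \ref{attach} to $\Omega\setminus E$
shows that $TE\cap\{f<t\}$ is null.

Thus $\{u|_{\dO}>t\}=\{f>t\}$ up to null sets for a.e.\ $t$, and $u|_{\dO}=f$. In Theorem
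\ref{fixed}(i), this argument works for any $\delta$ and any $C\geq1/(c_0\delta)$.
\end{proof}

We now verify (W) for the classes in Theorem \ref{sharp}. The following approximation will
also be used in Section \ref{secComp}.

\begin{lemma}\label{approx}
Let $f$ be jump free and $t_2<t_1$. There are Lipschitz functions $v_h:\dO\to[0,1]$, defined
for $h=2^{-K}$, such that as $K\to\infty$
\begin{equation}\label{S}
h^2\int|\nabla v_h|^2+|\{f\leq t_2,\ v_h>0\}|+|\{f\geq t_1,\ v_h<1\}|=o(h).
\end{equation}
\end{lemma}

\begin{proof}
If $f$ is continuous, one fixed function works. Otherwise, after truncating and normalizing,
we may assume $t_2=0\leq f\leq1=t_1$. We claim that for some $q\geq2$, in local charts,
\begin{equation}\label{nik}
\|f(\cdot+z)-f\|_q^q=o(|z|).
\end{equation}
If $f\in W^{s,p}$, then $\|f(\cdot+z)-f\|_p^p=o(|z|^{sp})$, and we take $q=\max(p,2)$. If
$f\in BV$ has no jump part, then it is continuous on a.e.\ coordinate line. On such a line,
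$|z|^{-1}\int|f(\cdot+z)-f|^2$ is bounded by the variation and tends to zero. Dominated
convergence gives \eqref{nik} with $q=2$.

Let $f_k$ be the mollification of $f$ at scale $2^{-k}$, defined with a partition of unity,
and let $g_k=f_k-f_{k-1}$. By \eqref{nik} there are numbers $\e_k\to0$ such that
\[
\|f-f_k\|_q^q+\|g_k\|_q^q+2^{-kq}\|\nabla g_k\|_q^q\leq\e_k2^{-k}.
\]
For $1\leq k\leq K$ let $\lambda_k=c\,2^{-(K-k)/(2q)}$, with $c=c(q)$ so small that
$\sum\lambda_k\leq1/6$. Set
\[
F=f_0+\sum_{k=1}^K\operatorname{sign}(g_k)\,(|g_k|-\lambda_k)^+ .
\]
Then $|F-f_K|\leq1/6$. The inequalities of H\"older and Chebyshev give
\[
\int_{\{|g_k|>\lambda_k\}}|\nabla g_k|^2\leq\e_k2^k\lambda_k^{2-q}
\leq C\e_k\,2^K\,2^{-(K-k)/2}.
\]
Summing the square roots, we get $\|\nabla F\|_2^2=o(2^K)$. Take $v_h=\min(1,(3F-1)^+)$. Both
exceptional sets in \eqref{S} lie in $\{|f-f_K|\geq1/6\}$, which has measure $o(h)$.
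\end{proof}

\begin{lemma}\label{plane}
If $n=2$, then \emph{(W)} is equivalent to \eqref{cubic}.
\end{lemma}

\begin{proof}
Let $B=\{g<t\}$. Testing with a standard cutoff function gives
$\tau_\delta(B,x,r)^2\leq Cr^{-3}|B\cap\Delta_r(x)|$ for $\delta\leq1$. So \eqref{cubic}
implies (W).

Suppose \eqref{cubic} fails. Then there are $c,r_0>0$ and a set $S\subset\{g>t\}$ of positive
measure such that
\begin{equation}\label{fat}
|B\cap\Delta_r(y)|\geq cr^3\qquad\text{for }y\in S,\ r<r_0.
\end{equation}
Let $x$ be a density point of $S$, fix $\delta$, and let $v$ be as in Definition \ref{thin}
with $r$ small. Then $|S\cap\{v=1\}|\geq\delta r/2$. For each $y\in S\cap\{v=1\}$, take the
largest interval $I=\Delta_\ell(y)$ contained in $\{v>0\}$. It satisfies
$\int_I|v'|^2\geq1/\ell$ and $|B\cap I|\geq c\ell^3$. By Vitali's lemma we can select disjoint
such intervals with $\sum\ell\geq c'\delta r$. The Cauchy--Schwarz inequality now gives
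$\tau_\delta(B,x,r)\geq c'\sqrt c\,\delta$. So $B$ is not thin at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By symmetry, it suffices to show that $B=\{f<t\}$ is thin at a.e.\ point of $A=\{f>t'\}$, for
a.e.\ $t'>t$. Let $x$ be a density point of $A$, and let $r$ be small. Let $\zeta$ be a cutoff
function supported in $\Delta_r(x)$ and equal to $1$ on $\Delta_{r/2}(x)$.

\emph{Case 1: $f$ is jump free.} Take $v=\zeta v_h$, with $v_h$ given by Lemma \ref{approx}
for the levels $t<t'$. For small $h$ we have $|\{v=1\}|\geq\delta r^m$ with
$\delta=\delta(n)$. Moreover
\[
|B\cap\{v>0\}|\int|\nabla v|^2=o(h)\cdot o(1/h)\to0\qquad\text{as }h\to0 .
\]
Thus $\tau_\delta(B,x,r)=0$. This covers $sp\geq1$.

\emph{Case 2: $f\in BV(\dO)$.} For a.e.\ $t'$ the set $A$ has finite perimeter in $\dO$. Let
$\Pi$ be its perimeter in $\Delta_{2r}(x)$, and let $F$ be the mollification of $\chi_A$ at
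scale $h\ll r$. On $\Delta_r(x)$ we have
\[
\int|F-\chi_A|\leq Ch\Pi,\qquad\int|\nabla F|^2\leq C\Pi/h.
\]
Take $v=\zeta\min(1,(3F-1)^+)$ and let $h\to0$. This gives
$\tau_\delta(B,x,r)\leq Cr^{-m}\Pi$. The perimeter measure of $A$ is singular with respect to
surface measure, so $\Pi=o(r^m)$ for a.e.\ $x$.

\emph{Case 3: $n=2$ and $sp\geq2/3$.} Lowering $s$, we may assume $sp=2/3$. If $B$ is not thin
at a.e.\ point of $A$, then \eqref{fat} holds on a set $S\subset A$ of positive measure.
Shrinking $S$ and $r_0$, we may also assume that $|A\cap\Delta_r(y)|\geq r$ for $y\in S$ and
$r<r_0$.

The function $w=(t'-f)^+$ vanishes on at least half of each such interval $I=\Delta_r(y)$. The
fractional Sobolev--Poincar\'e inequality, with exponent $p/(1-sp)=3p$, gives
\[
cr\leq\Big(\int_Iw^{3p}\Big)^{1/3}
\leq C\int_I\int_I\frac{|f(y')-f(y'')|^p}{|y'-y''|^{1+sp}}\,dy'\,dy''.
\]
There are at least $|S|/(4r)$ disjoint such intervals. Hence the integral of the last
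integrand over $\{|y'-y''|<2r\}$ stays bounded away from zero as $r\to0$. This contradicts its
integrability.
\end{proof}

\section{Nonexistence}

In the first part of this section only A1--A2 are assumed. Given $x\in\dO$, we use geodesic
normal coordinates centered at $x$ for the variable $y$. Thus $\Delta_r=\{|y|<r\}\subset\bR^m$,
and we put
\[
C_r(x)=\{|y|<r,\ 0<d<r\}.
\]
For small $r$ these coordinates are nearly isometric. In them $\phi$ becomes an integrand
$\tilde\phi(z,\xi)$ of the same kind, and $-\sum_i\tilde\phi_{z_i\xi_i}(z,e_n)$ equals $H$
times the Jacobian.

Suppose that $E$ minimizes $J_A$ without constraint. Let $z\in\partial E$ lie on the graph of
a $C^2$ function $\ell(y)$ with $|\nabla\ell|\leq1$ there, and assume that
$E\subset\{d\leq\ell(y)\}$ near $z$. Then at that point
\begin{equation}\label{visc}
\sum_{i,j\leq m}a_{ij}\,\partial_{ij}\ell\geq-2H^+(z)-L|\nabla\ell| .
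\end{equation}
Here $a_{ij}=\tilde\phi_{\xi_i\xi_j}(z,-\nabla\ell,1)$ is uniformly elliptic, and $L$ is
controlled by the Lipschitz constant of $\tilde\phi_{\xi\xi}$.

Indeed, \eqref{visc} follows from the inequality $\Div Y(z)\leq0$ for the field
$Y=\tilde\phi_\xi(\cdot,-\nabla\ell,1)$. If $\Div Y(z)>0$, we make the contact strict and
remove the small cap $D=E\cap\{d>\ell-\e\}$. This lowers the perimeter by at least
$\int_D\Div Y>0$, which is impossible.

The next lemma is the converse of Proposition \ref{attach}.

\begin{lemma}\label{stick}
There are $\delta_0,C_0>0$, and for every $\eta>0$ there is $r_0>0$, with the following
property. Let $E$ minimize $J_A$ without constraint, and let $B\subset\dO\setminus A$,
$x\in\dO$ and $r\leq r_0$. Assume that
\[
H\leq\eta\ \text{ in }C_r(x),\qquad\tau_{\delta_0}(B,x,r)>C_0\eta,\qquad
E\cap C_r(x)\subset\{d\leq\eta r^2\}.
\]
Then $E\cap C_{r/2}(x)\subset\{d\leq\eta r^2/4\}$.

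The constants $\delta_0$ and $C_0$ depend only on $n$ and on upper and lower bounds, near $x$,
for $\phi$ on unit vectors and for the form in A2. The radius $r_0$ depends in addition on
$\eta$, on $\Omega$, and on the Lipschitz constant of $\phi_{\xi\xi}$ for $|\xi|=1$ near $x$.
\end{lemma}

\begin{proof}
Let $h=\eta r^2$, so that $h\ll r$. For $y\in\Delta_r$ let $w(y)$ be the largest $d\in(0,r)$
with $(y,d)\in\bar E$, and let $w(y)=0$ if there is none. Then $w$ is upper semicontinuous and
$0\leq w\leq h$. Suppose that $w(y_0)>h/4$ for some $|y_0|<r/2$. We shall construct a test
function which shows that $\tau_{\delta_0}(B,x,r)\leq C_0\eta$.

\emph{Step 1: an energy bound.} Choose $b\geq0$ with $b=0$ on $\Delta_{7r/8}$, $b=2h$ near
$\partial\Delta_r$, and $|\nabla b|\leq Ch/r$. Compare $E$ with
$E\setminus(C_r\cap\{d>b(y)\})$, using \eqref{identity}. The new boundary lies on the graph of
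$b$, so its excess is at most $Ch^2r^{m-2}$. The integral of $H$ over the removed set is at
most $C\eta hr^m=Ch^2r^{m-2}$. Therefore
\begin{equation}\label{energy}
\cE:=\int_{\partial^*E\cap C_{7r/8}}|\nu-e_n|^2+|B\cap TE\cap\Delta_{7r/8}|\leq Ch^2r^{m-2}.
\end{equation}

\emph{Step 2: a measure estimate.} We claim that
\begin{equation}\label{abp}
|\{w\geq h/8\}\cap\bar\Delta_{2r/3}|\geq cr^m .
\end{equation}
Consider the semiconvex function
\[
w^\lambda(y)=\max_{|y'|\leq3r/4}\big(w(y')-|y-y'|^2/\lambda\big).
\]
Let $\Gamma_\lambda$ be the set of all maximum points of $w^\lambda(y)-100\eta|y-\bar y|^2$,
as $\bar y$ ranges over the ball $|\bar y-y_0|\leq r/30$. Each maximum exceeds
$h/4-h/9>h/8$. Hence each $y\in\Gamma_\lambda$ satisfies $|y-\bar y|\leq r/10$. A point $y'$
which realizes $w^\lambda(y)$ satisfies $w(y')>h/8$ and $|y-y'|\leq\sqrt{\lambda h}$. In
particular $|y'|<2r/3$ for small $\lambda$.

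By semiconvexity, $\bar y=y-\nabla w^\lambda(y)/(200\eta)$ is a Lipschitz function of
$y\in\Gamma_\lambda$. At a.e.\ $y\in\Gamma_\lambda$ the function $w^\lambda$ is twice
differentiable, with
\[
|\nabla w^\lambda|\leq20\eta r,\qquad D^2w^\lambda\leq200\eta I.
\]
These derivatives form a second order superjet of $w$ at $y'$. For small $r_0$, inequality
\eqref{visc} therefore gives $\sum a_{ij}\partial_{ij}w^\lambda\geq-3\eta$. Together with the
upper bound, this yields $|D^2w^\lambda|\leq C\eta$. By the area formula,
$|\Gamma_\lambda|\geq cr^m$. The set in \eqref{abp} is compact, and $\Gamma_\lambda$ lies
within distance $\sqrt{\lambda h}$ of it. Letting $\lambda\to0$ proves the claim.

\emph{Step 3: the thickness of $E$.} For $y\in\Delta_{7r/8}$ define
\[
W(y)=h^{-1}\,|\{d\in(0,r):(y,d)\in E\}|\in[0,1].
\]
Let $N\subset\Delta_{7r/8}$ be the set of points over which there is an entry. By
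\eqref{entries}, $|N|\leq C\cE$. By (R2) and the area formula, a.e.\ vertical line misses the
singular set and meets $\partial E$ transversally. So for a.e.\ $y\notin N$ the slice of $E$
is the interval $(0,w(y))$, and $y\in TE$ if $w(y)>0$. Since $\cE\ll r^m$, we obtain
\begin{equation}\label{W}
|\{W\geq1/8\}\cap\Delta_{2r/3}|\geq cr^m,\qquad|B\cap\{W>0\}|\leq C\cE .
\end{equation}

Write $\nu=(\nu',\nu_n)$. The measure $h|DW|$ is bounded by the projection of
$|\nu'|\,\cH^m$ restricted to $\partial^*E\cap C_{7r/8}$. We split this boundary into three
parts.
\begin{itemize}
\item The part with $\nu_n\geq1/2$ lying over the complement of $N$ projects injectively, up
to a null set. It contributes the density $q=|\nu'|/\nu_n$, and $\int q^2\leq C\cE$.
\item The part with $\nu_n<1/2$ has area at most $C\cE$.
\item The part with $\nu_n\geq1/2$ lying over $N$ consists of exits. Over a point of $N$ there
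are at most twice as many exits as entries. By \eqref{entries}, its area is at most $C\cE$.
\end{itemize}
Hence there is a measure $\mu\geq0$ on $\Delta_{7r/8}$ such that
\begin{equation}\label{DW}
h|DW|\leq q\,dy+\mu,\qquad\int q^2+\mu(\Delta_{7r/8})\leq C\cE .
\end{equation}

\emph{Step 4: the test function.} Let $F$ be the mollification of $W$ at scale $h$. Let
$k(y)=h^{-1}|y|^{1-m}\chi_{\{|y|<h\}}$, and note that $\|k\|_1\leq C$. The usual potential
estimate for $W-F$, together with \eqref{DW} and $0\leq W\leq1$, gives
\[
|W-F|+h|\nabla F|\leq C\min(1,\ k*q+k*\mu)\qquad\text{a.e. in }\Delta_{3r/4}.
\]
The square of the right side is at most $C(k*q)^2+Ck*\mu$. Thus
\begin{equation}\label{F}
\int_{\Delta_{3r/4}}\big(|W-F|^2+h^2|\nabla F|^2\big)\leq C\cE .
\end{equation}
Let $\zeta$ be a cutoff function supported in $\Delta_{3r/4}$ and equal to $1$ on
$\Delta_{2r/3}$. Set $v=\zeta\min(1,(24F-1)^+)$. By \eqref{F}, we have $|W-F|\leq1/24$ outside
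a set of measure $C\cE$. So \eqref{energy}, \eqref{W} and \eqref{F} give
\[
|\{v=1\}|\geq\delta_0r^m,\qquad|B\cap\{v>0\}|\leq C\eta^2r^{m+2},\qquad
\int|\nabla v|^2\leq Cr^{m-2}
\]
for a suitable $\delta_0$. Hence $\tau_{\delta_0}(B,x,r)\leq C_0\eta$ for a suitable $C_0$, a
contradiction.
\end{proof}

\begin{corollary}\label{nonex}
Let $t\in\bR$, $\eta>0$, $r_1\leq r_0$ and $B\subset\{f\leq t\}$. Let $S\subset\{f>t\}$ have
positive measure. Suppose that for every $x\in S$:
\begin{itemize}
\item[(i)] $H\leq\eta$ in $C_{r_1}(x)$;
\item[(ii)] $\tau_{\delta_0}(B,x,r)\geq2C_0\eta$ for all $r\leq r_1$;
\item[(iii)] every minimizer $E$ of $J_{\{f>t\}}$ satisfies
$E\cap C_{r_1}(x)\subset\{d\leq\eta r_1^2\}$.
\end{itemize}
Then \eqref{P} without obstacle has no solution.
\end{corollary}

\begin{proof}
A solution $u$ would minimize \eqref{R}, so $E=\{u>t\}$ would minimize $J_{\{f>t\}}$.
Iterating Lemma \ref{stick} shows that $E$ has density zero at every point of $S$. Then
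$u|_{\dO}\leq t<f$ a.e.\ on $S$, a contradiction.
\end{proof}

The function $x\mapsto\tau_\delta(B,x,r)$ is upper semicontinuous. So the sets of points
satisfying (ii), which we use below, are closed.

\begin{proof}[Proof of Theorem \ref{fixed}(ii)]
Take $\delta=\delta_0$ and $B=\{f<t\}$. By a countable decomposition, there are $\eta,r_2>0$
and a set $S\subset\{f>t\}$ of positive measure on which $CH<2C_0\eta$ and
$\tau_{\delta_0}(B,\cdot,r)\geq2C_0\eta$ for all $r\leq r_2$. Let $x_0\in S$ be a density
point of $S$. Let $\tilde f$ equal $f$ on $\Delta_\rho(x_0)$ and be at most $t$ elsewhere.
Then $A=\{\tilde f>t\}$ is contained in $\Delta_\rho(x_0)\setminus B$.

Let $E$ minimize $J_A$. From $J_A(E)\leq J_A(\varnothing)$ we see that the perimeter of $E$ in
$\bR^n$ is $O(\rho^m)$. Hence $|E|=O(\rho^n)$. The lower volume bound in (R1) is proved by
removing balls from $E$. It therefore holds for all balls centered in $\bar E$ which do not
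meet $A$, even if they cross $\dO$. Consequently
$E\subset C_{M\rho}(x_0)$ for some $M=M(\phi,\Omega)$.

Let $\eta'=\eta/M^2$, and maximize $d+\eta'|y|^2$ over $\bar E$. If the maximum were attained
at a point $z$ with $d>0$, then \eqref{visc} would give
\[
c\eta'\leq2H^+(z)+2L\eta'M\rho .
\]
This is false when $C$ is large and $\rho$ is small. So the maximum is attained on $\dO$, and
$E\subset\{d\leq\eta\rho^2\}$. Now apply Corollary \ref{nonex} to $\tilde f$ and
$S\cap\Delta_\rho(x_0)$, with $r_1=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We have proved (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. The last assertion is
Lemma \ref{plane}. Suppose that (W) fails, and let $\phi$ satisfy A1--A2. We construct a
smooth weight $a>0$ such that $a\phi$ is admissible and $f$ is not attained. The symbols $X$,
$H$ and $\varphi$ refer to $\phi$. The curvature function of $a\phi$ is
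\[
H_a=aH-\nabla a\cdot X.
\]

\emph{Step 1: choice of the points.} Fix $\delta_0$ and $C_0$ in Lemma \ref{stick} so that
they are valid for $a\phi$ wherever $1/2\leq a\leq2$. After replacing $f$ by $-f$ if
necessary, there are $t$, numbers $\eta,r_2>0$, and a set $S\subset A:=\{f>t\}$ of positive
measure, such that $B=\{f<t\}$ satisfies
\[
\tau_{\delta_0}(B,x,r)\geq2C_0\eta\qquad\text{for }x\in S,\ r\leq r_2 .
\]
In particular $|B|>0$. Let $x_0$ and $x_1$ be density points of $S$ and $B$, respectively. We
shall put so much weight near $x_1$ that all minimizers have small volume.

\emph{Step 2: a vector field.} For small $\rho$ choose a smooth function $g\geq0$, supported
in $\Delta_\rho(x_1)$, with $g\leq C\rho^{-m}$ and $\int_{\dO}(g-1)\varphi=|\Omega|$. Then
$\int_Ag\varphi\to0$ as $\rho\to0$. There is a smooth field $Y$ with
\[
\Div Y=1\ \text{ in }\Omega,\qquad Y=(1-g)X\ \text{ on }\dO ,
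\]
which is bounded in $C^1$ near $x_0$, uniformly in $\rho$.

To construct it, solve $\Delta q=1$ with $\partial_{\nu_\Omega}q=(g-1)\varphi$ and
$\int q=0$. The Neumann data are bounded in $L^1$ and are independent of $\rho$ near $x_0$. So
$q$ is bounded in $L^1(\Omega)$, and hence in every $C^k$ near $x_0$. The field
$V=(1-g)X-\nabla q$ is tangent to $\dO$. Extend it constantly along the normals and cut it off
in the collar. Then
\[
Y^i=\partial_iq+\sum_j\partial_j\big(d\,(V^i\partial_jd-V^j\partial_id)\big)
\]
has the required properties.

\emph{Step 3: a first weight.} Extend $g$ to a smooth nonnegative function which vanishes in a
fixed neighborhood of $x_0$. Modify $d$ outside the collar so that it is smooth and positive
in $\Omega$. Let $\phi^0$ be the dual norm of $\phi$. On $\dO$ we have
$\phi^0(x,Y)=|1-g|\leq1+g$. Hence
\[
a_0:=1+g+Kd\ \geq\ \phi^0(x,Y)\qquad\text{in }\Omega
\]
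for a sufficiently large smooth function $K$. Near $x_0$ we can take $K$ to be a large
constant independent of $\rho$. Then $1\leq a_0\leq3/2$ and $H_{a_0}\leq0$ in a neighborhood
$U$ of $x_0$ which does not depend on $\rho$.

Let $J^{a}_A$ denote the functional associated with $a\phi$. Since
$a_0\phi(x,\nu)\geq Y\cdot\nu$, the divergence theorem gives, for every $E$,
\begin{equation}\label{small}
J_A^{a_0}(E)-J_A^{a_0}(\varnothing)\geq|E|+2\int_{TE\setminus A}\varphi
-2\int_{TE\cap A}g\varphi\geq|E|-2\int_Ag\varphi .
\end{equation}

\emph{Step 4: correcting the curvature.} Let $k$ be a smooth function which equals
$(H_{a_0}-\eta/2)/\phi(x,\nabla d)$ in the collar, and put $a=a_0+\e k\tanh(d/\e)$. For fixed
$\rho$ we have $a=a_0+O(\e)$. In the collar,
\[
H_a=(1-\beta)H_{a_0}+\beta\eta/2+O(\e),\qquad\beta=\cosh^{-2}(d/\e).
\]
For small $\e$ the integrand $a\phi$ is therefore admissible. In $U$ we have $H_a\leq\eta$ and
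$1/2\leq a\leq2$, and $|\nabla a|$ is bounded independently of $\rho$ and $\e$. So we may fix
$r_1\leq\min(r_0,r_2)$, independent of $\rho$ and $\e$, such that $C_{4r_1}(x_0)\subset U$.

By \eqref{small}, all minimizers $E$ of $J^a_A$ have arbitrarily small volume if we choose
first $\rho$ and then $\e$ small. By (R1) they then satisfy
$E\cap C_{2r_1}(x_0)\subset\{d\leq\eta r_1^2\}$. Corollary \ref{nonex}, applied to $a\phi$ and
$S\cap\Delta_{r_1}(x_0)$, shows that (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We work in a chart of $\dO$ containing the closed unit cube $Q_0\subset\bR^m$. Let $\gamma=3$
if $m=1$, and $\gamma=m/(m-1)$ if $m\geq2$. Put
\[
r_j=2^{-j},\qquad\rho_j=j^2r_j^\gamma.
\]
For every $j\geq j_0$, take the open balls of radius $\rho_j$ concentric with the dyadic
subcubes of $Q_0$ of side $r_j$. Let $B$ be the union of all these balls. For large $j_0$ the
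compact set $A_0=Q_0\setminus B$ has positive measure.

The set function $E\mapsto[\chi_E]_{W^{s,p}}^p$ is subadditive and invariant under taking
complements. For $sp<1$ its value on a ball of radius $\rho$ is $C\rho^{m-sp}$. Moreover
\[
\sum_jr_j^{-m}\rho_j^{m-sp}<\infty\qquad\text{for }sp<\sigma_n .
\]
So $\chi_{A_0\cap\bar\Delta}\in W^{s,p}$ for every small ball $\Delta$ whenever
$sp<\sigma_n$. By Theorem \ref{fixed}(ii) with $f=\chi_{A_0}$ and $t=1/2$, it remains to show
that $\tau_\delta(B,x)=\infty$ at every interior point $x$ of $Q_0$.

Let $Q$ be a dyadic cube of side $r_j$, and let $D$ be its ball of radius $\rho_j$. By
Poincar\'e's inequality, the averages of a function $v$ on concentric balls of radii $\rho$
and $2\rho$ in $Q$ differ by at most $C\rho^{1-m/2}\|\nabla v\|_{L^2(Q)}$. Summing over dyadic
$\rho$ between $\rho_j$ and $r_j$, we obtain
\[
\int_Qv^2\leq C\Big(\frac{r_j}{\rho_j}\Big)^m\int_Dv^2+CL_j\int_Q|\nabla v|^2,\qquad
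L_j=\begin{cases}r_j^2,&m=1,\\ j^2r_j^2,&m=2,\\ r_j^m\rho_j^{2-m},&m\geq3.\end{cases}
\]
In all cases $L_j\to0$, $L_j\geq cL_{j-1}$, and $(\rho_j/r_j)^m\geq j^2L_j$.

Let $v$ be as in Definition \ref{thin}. Put $\alpha=r^{-m}\int|\nabla v|^2$ and
$\beta=r^{-m}|B\cap\{v>0\}|$. Summing over the cubes gives
\[
\delta\leq C(r_j/\rho_j)^m\beta+CL_j\alpha\qquad\text{for all }j\geq j_0.
\]
Take the first $j\geq j_0$ with $CL_j\alpha\leq\delta/2$. Since $\alpha\geq c\delta r^{-2}$,
this index tends to infinity as $r\to0$, uniformly in $v$. For this $j$ we have
$\alpha\geq c\delta/L_j$ and $\beta\geq c\delta(\rho_j/r_j)^m$. Hence
$\alpha\beta\geq c\delta^2j^2\to\infty$.
\end{proof}

\section{Comparison principle and continuity}\label{secComp}

We now work under the hypotheses of Theorem \ref{comparison}. Jump free data satisfy (W), so
the solutions of \eqref{P} are exactly the minimizers of \eqref{R}. Fix $t_2<t_1$, and put
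$A_i=\{f_i>t_i\}$, so that $A_1\subset A_2$. We call a set an \emph{$i$-minimizer} if it
minimizes $J_{A_i}$ among the sets containing $\{\psi>t_i\}$. The main point is that a
$1$-minimizer and a $2$-minimizer cannot share a sheet of boundary.

\begin{proposition}\label{sheet}
Let $M_i$ be an $i$-minimizer for $i=1,2$. Let $R$ be a relatively open subset of the regular
part of $\partial M_1$, and assume that
\[
\Omega\cap\bar R\subset\{\psi<t_1\},\qquad\cH^{n-2}(\Omega\cap\bar R\setminus R)=0,\qquad
\cH^m(R\setminus\partial^*M_2)=0 .
\]
Then $R=\varnothing$.
\end{proposition}

\begin{proof}
\emph{Step 1: $R$ carries no flux to $\dO$.} Put $\omega=(1-(\nu\cdot\nabla d)^2)^{1/2}$. We
claim that
\begin{equation}\label{flux}
\int_{R\cap\{d<h/2\}}\omega^2=o(h)\qquad\text{as }h=2^{-K}\to0 .
\end{equation}
Let $v_h$ be given by Lemma \ref{approx} for $f_1$. Fix a Lipschitz function
$\zeta:\dO\to[0,1]$ which vanishes where $\psi\leq t_2$ and equals $1$ where
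$\psi\geq(t_1+t_2)/2$. Since $\psi\leq f_1$, the function $v=\max(v_h,\zeta)$ still satisfies
\eqref{S}. Consider the layers
\[
G=\{0<d<hv\},\qquad G'=\{0<d<h(1-v)\}.
\]
They cover $\{0<d<h/2\}$. For small $h$ we have $H>0$ in both layers, and $\psi<t_1$ in $G'$.
So Lemma \ref{layer} applies to $M_2$ with $G$, and to $\Omega\setminus M_1$ with $G'$. It
gives
\[
\Exc(M_2;G)+\Exc(\Omega\setminus M_1;G')=o(h).
\]
By \eqref{tilt}, this proves \eqref{flux}.

\emph{Step 2: $R$ stays away from $\dO$.} The hypersurface $R$ is $\phi$-stationary. By the
area bound in (R1), the $\cH^{n-2}$-null set $\Omega\cap\bar R\setminus R$ can be cut out by
functions whose gradients are arbitrarily small in $L^1_{\rm loc}$ on $R$. Hence
\begin{equation}\label{var}
\int_R\big(\phi\Div Y-\nu\cdot DY\phi_\xi+\phi_x\cdot Y\big)=0
\qquad\text{for }Y\in C^1_c(\Omega;\bR^n),
\end{equation}
where $\phi$ and its derivatives are evaluated at $(x,\nu)$. For $Y=\beta(d)X$ supported in
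the collar, this reads $\int_R(\beta'Q+\beta P)=0$, with
\[
Q=\phi\,\phi(x,\nabla d)-(X\cdot\nu)(\phi_\xi\cdot\nabla d),\qquad
P=\phi\Div X-\nu\cdot DX\phi_\xi+\phi_x\cdot X .
\]
By \eqref{tilt} and A1 we have $|X\cdot\nu|\leq\phi-c\omega^2$ and
$|\phi_\xi\cdot\nabla d|\leq\phi(x,\nabla d)$. So $Q\geq c\omega^2$. Since $Q$ is smooth,
nonnegative and zero at $\nu=\pm\nabla d$, we also have $Q\leq C\omega^2$.

Differentiating the identity $X\cdot\nabla d=\phi(x,\nabla d)$ along $X$ gives
$\nabla d\cdot DX\,X=\phi_x(x,\nabla d)\cdot X$. Thus $P=-\phi H$ when $\nu=\pm\nabla d$. By
A3, near $\dO$ we get
\[
P\leq-2c+C\omega\leq-c+C_1Q.
\]
Take $\beta=\beta_0(d)\chi(d/h)$, where $\chi$ is nondecreasing, vanishes near $0$, and equals
$1$ on $[1/2,\infty)$. Here $\beta_0=((\e-d)^+)^2$, with $\e$ fixed so small that
$\beta_0'+C_1\beta_0\leq0$. We obtain
\[
c\int_R\beta\leq\frac Ch\int_{R\cap\{d<h/2\}}\omega^2 .
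\]
By \eqref{flux} the right side tends to zero. Therefore $R\cap\{d<\e\}=\varnothing$.

\emph{Step 3: conclusion.} Suppose that $\phi$ is independent of $x$. Taking $Y=x$ near
$\bar R$ in \eqref{var} gives $(n-1)\int_R\phi=0$, so $R=\varnothing$.

In the other case, $\dO$ is connected and there is no obstacle. Orient $R$ as a part of
$\partial M_1$. The same cutoff argument shows that $R$ is a cycle in $\bR^n$. So the
restriction of $D\chi_{M_1}$ to $R$ equals $D\theta$ for some compactly supported
$\theta\in BV(\bR^n)$. Since $\bR^n\setminus\Omega$ is connected, $\theta$ vanishes near it.
If $R\neq\varnothing$, then
\[
I_{\chi_{A_1}}(\chi_{M_1}-\theta)=J_{A_1}(M_1)-\int_R\phi(x,\nu)<J_{A_1}(M_1).
\]
By the coarea formula, some superlevel set of $\chi_{M_1}-\theta$ has smaller energy than
$M_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
It suffices to show that $E=\{u_1>t_1\}$ is contained in $F=\{u_2>t_2\}$, up to a null set,
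whenever $t_2<t_1$. By Lemma \ref{levels} and \eqref{sub}, the sets $E$ and $E\cap F$ are
$1$-minimizers, the sets $F$ and $E\cup F$ are $2$-minimizers, and equality holds in
\eqref{submeas}.

The nested sets $E\cap F\subset E$ coincide in the open set $\{\psi>t_2\}$. They are
unconstrained minimizers in the open set $\{\psi<t_1\}$. Let $Z$ be the union of their
singular sets there, and put
\[
R_1=\partial E\setminus\big(\partial(E\cap F)\cup Z\big),\qquad
R_2=\partial(E\cap F)\setminus\big(\partial E\cup Z\big).
\]
Both sets lie in $\{\psi\leq t_2\}$. By (R3), $\Omega\cap\bar R_i\setminus R_i\subset Z$.
Equality in \eqref{submeas} shows that $R_1\subset\partial^*(E\cup F)$ and
$R_2\subset\partial^*F$, up to $\cH^m$-null sets. So Proposition \ref{sheet} gives
$R_1=R_2=\varnothing$.

By (R3) again, $D\chi_{E\setminus F}$ is supported in $Z$, and hence it vanishes. Thus
$E\setminus F$ is either null or all of $\Omega$. In the second case, taking traces gives
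$f_2\leq t_2<t_1\leq f_1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
The solution $u$ is locally bounded, by the lower bound in (R1) applied to its superlevel and
sublevel sets. Suppose that its essential lower and upper limits at some $x\in\Omega$ differ.
Choose $t_2<t_1$ strictly between them, and let $M_i=\{u>t_i\}$. Then $M_1\subset M_2$ and
$x\in\partial M_1\cap\partial M_2$.

Let $R$ be the set of points which are regular for both boundaries. By (R2) and (R3),
Proposition \ref{sheet} applies with $f_1=f_2=f$, so $R=\varnothing$. If $n\leq3$, then
$x\in R$, which is a contradiction.

If $\phi^2$ is quadratic in $\xi$, then $\phi$-perimeter is the area functional of a smooth
Riemannian metric. Simon's strict maximum principle \cite[Theorem 1]{Simon} states that two
area minimizing boundaries with disjoint regular sets have disjoint supports. This contradicts
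$x\in\partial M_1\cap\partial M_2$.
\end{proof}

\end{document}
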